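\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}

\title{Births on the negative half-line in the boundary case: an optimal tail criterion and a complete expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
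\maketitle

\begin{abstract}
In a branching random walk in the boundary case, only finitely many particles are ever born on the negative half-line. For non-arithmetic displacements with finite variance parameter $\sigma^2$, we prove that their number has tail $2/(\sigma^2 n)$ if and only if the additive martingale at time one, $W$, satisfies $\E(W\ind{W>e^t})=o(t^{-2})$. This is strictly weaker than the condition for the derivative martingale to have a non-trivial limit. For the binary branching Brownian motion, where the tail was found by Chen and Mallein, we expand the point probabilities to all orders and correct the constant term in their estimate of the truncated mean.
\end{abstract}

\section{Introduction}

A \emph{branching random walk} starts with one particle on the real line. Each particle has children whose displacements from their parent form an independent copy of a random list $(\Delta_i)$, which may be empty, finite or infinite. We write $V(u)$ for the position of the particle $u$, $|u|$ for its generation, and $\P_x$ for the law of the process started from $x$, with $\P=\P_0$. Set $W:=\sum_i e^{-\Delta_i}$. We work in the \emph{boundary case} of \cite{BK05}, with finite variance:
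\begin{equation}\label{eq:boundary}
 \E(W)=1,\qquad \E\Big(\sum_i\Delta_ie^{-\Delta_i}\Big)=0,\qquad \sigma^2:=\E\Big(\sum_i\Delta_i^2e^{-\Delta_i}\Big)<\infty .
\end{equation}
We also assume that the process is \emph{non-arithmetic}: there is no $d>0$ such that a.s.\ all the $\Delta_i$ lie in $d\Z$. In particular $\sigma^2>0$. Our object of study is the a.s.\ finite random variable
\[
 M:=\sum_u\ind{V(u)\le0},
\]
where the sum runs over the particles of all generations.

The motivating example is the binary branching Brownian motion whose particles move as $\sqrt2B_t+2t$, with $B$ a standard Brownian motion, and split in two at rate $1$. Let $N$ be the number of its branching events located in $(-\infty,0]$. The birth places form a branching random walk with $\Delta_1=\Delta_2=\sqrt2B_T+2T$, where $T$ is an independent standard exponential variable. This walk satisfies \eqref{eq:boundary} with $\sigma^2=1$, and $M=2N+1$ under $\P$. The main theorem of Chen and Mallein \cite{CM22} states that
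\begin{equation}\label{eq:CM}
 \E(N\ind{N\le n})=\log n+c+o(1),\qquad\text{and hence}\qquad \P(N\ge n)\sim1/n ,
\end{equation}
with $c=\log2+\gamma$ and $\gamma$ Euler's constant. We know of no earlier result on the tail of $M$ for other reproduction laws. More is known about processes with an absorbing barrier, which go back to Kesten \cite{Kes78}. At criticality their total progeny has a tail of order $1/(n\log^2n)$, see \cite{AHZ13,Mai13}. The sums $\sum_ue^{-\beta V(u)}$ with $\beta>1$, whose tails have index $1/\beta<1$, are treated in \cite{BuK14}.

Our first result determines exactly which branching random walks have the tail suggested by \eqref{eq:CM}.

\begin{theorem}\label{thm:brw}
For a non-arithmetic branching random walk satisfying \eqref{eq:boundary}, the following are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\lim_{t\to\infty}t^2\,\E(W\ind{W>e^t})=0$.
\item[(ii)] For every $x\in\R$, $\displaystyle\P_x(M>n)\sim\frac{2e^{-x}}{\sigma^2n}$ as $n\to\infty$.
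\item[(iii)] For some $x\in\R$, $\displaystyle\E_x(M\ind{M\le n})\sim\frac{2e^{-x}}{\sigma^2}\log n$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The non-arithmetic assumption is needed: if all displacements lie in $d\Z$, the law of $M$ under $\P_x$ is the same for all $x\in(-d,0]$, so (ii) fails.

Our second result sharpens \eqref{eq:CM} to a local estimate with arbitrarily many terms. Let $w$ be the critical F-KPP travelling wave, that is, the increasing solution of
\begin{equation}\label{eq:wave}
 w''+2w'=w(1-w),\qquad w(-\infty)=0,\quad w(+\infty)=1 .
\end{equation}
It is unique up to translation, and we fix the translation by requiring $1-w(y)\sim ye^{-y}$ as $y\to\infty$, see \cite{Bra83}.

\begin{theorem}\label{thm:bbm}
The limit $c_0:=\lim_{y\to\infty}\big(e^y(1-w(y))-y\big)$ exists and $c_0<1$. Set $c:=c_0+\gamma-2$. There are polynomials $P_k$ of degree at most $k$ such that, for every $m\ge0$,
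\[
 \P(N=n)=\sum_{k=0}^m\frac{P_k(\log n)}{n^{k+2}}+O\Big(\frac{(\log n)^{m+1}}{n^{m+3}}\Big).
\]
The first two are $P_0=1$ and $P_1(t)=-20t-20c-13$. Moreover,
\[
 \E(N\ind{N\le n})=\log n+c+O\Big(\frac{\log n}n\Big).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:bbm} confirms the form of \eqref{eq:CM}, but gives $c<\gamma-1<0$. The value $\log2+\gamma$ stated in \cite{CM22} (we refer to the arXiv version) is therefore incorrect. The last step of the proof there expands $xe^{-x}$ up to $o(\lambda_x)$, where $\lambda_x$ is only known to be equivalent to a multiple of $e^{-x}$. That step would need a relative error $o(1/x)$.
\end{remark}

The proof in \cite{CM22} relies on the derivative martingale $\sum_{|u|=n}V(u)e^{-V(u)}$. Under \eqref{eq:boundary}, its limit $D_\infty$ is non-trivial if and only if
\begin{equation}\label{eq:AC}
 \E\big(W(\log_+W)^2\big)+\E\big(\widetilde W\log_+\widetilde W\big)<\infty,\qquad\text{where }\widetilde W:=\sum_i(\Delta_i)_+e^{-\Delta_i},
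\end{equation}
by Aïdékon \cite{Aid13} and Chen \cite{Che15}. Condition \eqref{eq:AC} implies (i). The converse fails, for instance when $\E(W\ind{W>e^t})$ is of order $1/(t^2\log t)$. Thus Theorem~\ref{thm:brw} also covers processes with no non-trivial derivative martingale limit. Its proof has the following by-product.

\begin{corollary}\label{cor:D}
For a non-arithmetic branching random walk satisfying \eqref{eq:boundary} and \eqref{eq:AC}, we have $\P(D_\infty>t)\sim1/t$ as $t\to\infty$.
\end{corollary}

A tail of this form was obtained under additional moment assumptions by Madaule \cite{Mad16}, and by Buraczewski, Iksanov and Mallein \cite[Theorem~2.2]{BIM21}.

\begin{remark}
For a tail of index $1$, the leading term of the Laplace transform does not determine the tail. In \cite{CM22,BIM21} this is overcome by computing the next term. We avoid that term altogether: we compare the counts below two distant levels, and deduce a Tauberian condition. In particular, we make no claim about a constant term in (iii) for general branching random walks.
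\end{remark}

Section~\ref{sec:tools} collects the tools we need. Theorem~\ref{thm:brw} and Corollary~\ref{cor:D} are proved in Section~\ref{sec:brw}, and Theorem~\ref{thm:bbm} in Section~\ref{sec:bbm}.

\section{The many-to-one lemma, Green functions and Tauberian estimates}\label{sec:tools}

Throughout, $\theta:=2/\sigma^2$, and $C$ is a constant that may change from line to line. Let $(S_n)$ be a random walk, started from $x$ under $\P_x$, whose step $\xi$ satisfies $\E\phi(\xi)=\E\sum_ie^{-\Delta_i}\phi(\Delta_i)$. It is centred and non-arithmetic, with variance $\sigma^2$. We write $Q\phi(x):=\E\phi(x+\xi)$. The many-to-one lemma \cite[Theorem~1.1]{Shi15} states that for measurable $F\ge0$,
\[
 \E_x\sum_{|u|=n}F(V(u_0),\dots,V(u_n))=\E_x\big(e^{S_n-x}F(S_0,\dots,S_n)\big),
\]
where $u_0,\dots,u_n$ is the ancestral line of $u$. Applying it to the particles that are the first of their line in $(-\infty,y]$ gives
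\begin{equation}\label{eq:min}
 \P_x(\exists u:V(u)\le y)\le e^{y-x},\qquad x,y\in\R .
\end{equation}
We also use the branching property at such first-entrance lines \cite{Jag89}.

For $A\ge1$, let $\tau_A:=\inf\{n\ge0:S_n\le-A\}$ and define the Green operator
\[
 \cG_A\phi(x):=\E_x\sum_{n<\tau_A}\phi(S_n).
\]

\begin{lemma}\label{lem:green}
\begin{enumerate}
\item[(a)] For all $A\ge1$ and $x,y\in\R$, $\cG_A\one_{[y,y+1]}(x)\le C(1+(A+x\wedge y)_+)$.
\item[(b)] There is an integer $r\ge1$ such that $\cG_A\one_{[y,y+r)}(x)\ge\lfloor(A+x\wedge y)/r\rfloor$ for all $A\ge1$ and $x,y\in\R$.
\item[(c)] If $\phi\ge0$ is directly Riemann integrable and vanishes on $(0,\infty)$, then as $A\to\infty$, uniformly in $x\in\R$,
\[
 \cG_A\phi(x)=\theta\,(A+x\wedge0)_+\int_\R\phi(y)\,\dd y+o(A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U^+$ be the renewal measure of the strict ascending ladder heights of $S$, and $U^-$ that of the weak descending ladder heights, taken in absolute value. These heights are non-arithmetic, and their means satisfy $m_+m_-=\sigma^2/2$ \cite[Section~XVIII.5]{Fel71}. We use the classical identity (see e.g.\ \cite[Lemma~5.3]{BIM21})
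\[
 \cG_A\phi(x)=\int_{[0,x+A)}\Psi(x-t)\,U^-(\dd t),\qquad\text{where }\Psi(z):=\int_{[0,\infty)}\phi(z+s)\,U^+(\dd s).
\]
The measures $U^\pm$ of unit intervals are bounded. For $\phi=\one_{[y,y+1]}$ we thus have $\Psi(x-t)\le C\ind{t\ge x-y-1}$, which gives (a). By Blackwell's theorem, there is an integer $r$ with $U^\pm([t,t+r))\ge1$ for all $t\ge0$. For $\phi=\one_{[y,y+r)}$ we then have $\Psi(x-t)\ge\ind{t\ge x-y}$, which gives (b).

In (c), $\Psi$ is bounded and vanishes on $(0,\infty)$. By the key renewal theorem it tends to $\int\phi/m_+$ at $-\infty$. Only $t\in I:=[x_+,x+A)$ contributes, and $|I|=(A+x\wedge0)_+\le A$. Replacing $\Psi(x-t)$ by its limit on $I$ costs $o(A)$, and Blackwell's theorem gives $U^-(I)=|I|/m_-+o(A)$. Both errors are uniform in $x$.
\end{proof}

Set $\phi_0(y):=e^y\ind{y\le0}$. Summing (a) over unit intervals, we get
\begin{equation}\label{eq:greenbounds}
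 \cG_A\phi_0(x)\le C(1+(A+x\wedge0)_+),\qquad \cG_A\one_{(-\infty,0]}(x)\le CA^2 .
\end{equation}
Among the particles counted by $M$, those whose ancestral line stays above $-A$ have mean number $e^{-x}\cG_A\phi_0(x)<\infty$. With \eqref{eq:min}, this shows that $M<\infty$ a.s.

We close the section with two consequences of Karamata's theorem \cite[Section~XIII.5]{Fel71}.

\begin{lemma}\label{lem:taub}
Let $X\ge0$ be a finite random variable and $a>0$. Below, $t\to\infty$ and $\lambda\downarrow0$.
\begin{enumerate}
\item[(a)] If $\E(X\ind{X\le t})\sim a\log t$, then $\E(1-e^{-\lambda X})\sim a\lambda\log(1/\lambda)$.
\item[(b)] If $\E(1-(1+\lambda X)e^{-\lambda X})\sim a\lambda$, then $\P(X>t)\sim a/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), Karamata's theorem gives $\E(Xe^{-\lambda X})\sim a\log(1/\lambda)$, and we integrate in $\lambda$. In (b), the expectation equals $\lambda^2\int_0^\infty e^{-\lambda s}s\P(X>s)\,\dd s$, so that $\int_0^ts\P(X>s)\,\dd s\sim at$. For $\kappa>1$, monotonicity bounds the integral over $[t,\kappa t]$ between $\frac{\kappa^2-1}2t^2\P(X>\kappa t)$ and $\frac{\kappa^2-1}2t^2\P(X>t)$. Let $t\to\infty$ and then $\kappa\downarrow1$.
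\end{proof}

\section{Proof of Theorem~\ref{thm:brw}}\label{sec:brw}

Let $L\ge1$ and $\lambda=e^{-L}$. Given the branching random walk, put on each particle in $(-\infty,0]$ an independent Poisson number of \emph{marks} with mean $\lambda$. The probabilities of seeing at least one mark and at least two marks are respectively
\[
 g_L(x):=\E_x(1-e^{-\lambda M})\qquad\text{and}\qquad h_L(x):=\E_x\big(1-(1+\lambda M)e^{-\lambda M}\big).
\]
Both are non-increasing in $x$. We set $G_L(x):=e^{x+L}g_L(x)$ and $H_L(x):=e^{x+L}h_L(x)$. Differentiating under the expectation gives
\begin{equation}\label{eq:deriv}
 \partial_LG_L(x)=H_L(x).
\end{equation}
By Lemma~\ref{lem:taub}(b), assertion (ii) follows from $H_L(x)\to\theta$. The plan is to show that $G_L(x)\sim\theta L$ under (i), and then that this equivalence can be differentiated.

We start from a Poisson equation for $G_L$, in the spirit of Durrett and Liggett \cite{DL83} and of \cite{BIM21}. Let
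\[
 Y_L(x):=\sum_ig_L(x+\Delta_i),\qquad K_L(x):=e^{x+L}\,\E\Big(\prod_i\big(1-g_L(x+\Delta_i)\big)-1+Y_L(x)\Big).
\]
For numbers $p_i\in[0,1]$ with sum $Y<\infty$, the quantity $\prod_i(1-p_i)-1+Y$ is non-decreasing in each $p_i$, and
\begin{equation}\label{eq:elem}
 (Y-1)_+\le\prod_i(1-p_i)-1+Y\le Y\min(1,Y).
\end{equation}
Hence $K_L\ge0$, and $x\mapsto e^{-x}K_L(x)$ is non-increasing. The branching property gives $1-g_L(x)=e^{-\lambda\ind{x\le0}}\E\prod_i(1-g_L(x+\Delta_i))$. As $e^{x+L}\E Y_L(x)=QG_L(x)$, this can be written
\[
 G_L=QG_L-K_L+F_L,\qquad\text{where}\quad\phi_0(1-g_L)\le F_L\le\phi_0 .
\]
By \eqref{eq:min} we have $G_L\le e^L$. Optional stopping at the a.s.\ finite time $\tau_A$ therefore yields
\begin{equation}\label{eq:poisson}
 G_L(x)=\E_xG_L(S_{\tau_A})+\cG_AF_L(x)-\cG_AK_L(x).
\end{equation}
Take $A=L$. Since $G_L\le1$ on $(-\infty,-L]$, we obtain
\begin{equation}\label{eq:upper}
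 G_L(x)+\cG_LK_L(x)\le1+\cG_L\phi_0(x).
\end{equation}
In particular, by \eqref{eq:greenbounds},
\begin{equation}\label{eq:apriori}
 G_L(x)\le CL\qquad\text{and}\qquad G_L(x)\le C(1+(x+L)_+).
\end{equation}
It follows that $\phi_0g_L\le CLe^{-L}\one_{(-\infty,0]}$. So for $1\le A\le L$, \eqref{eq:poisson} and \eqref{eq:greenbounds} give
\begin{equation}\label{eq:lower}
 G_L(x)\ge\cG_A\phi_0(x)-\cG_AK_L(x)-CL^3e^{-L}.
\end{equation}

Condition (i) enters only through the next lemma.

\begin{lemma}\label{lem:kill}
Assume (i), and let $k_L(x):=\E\big(W\min(1,Y_L(x))\big)$. For every $\delta\in(0,1)$,
\[
 \lim_{L\to\infty}\ \sup_{x\le L}\ \cG_{(1-\delta)L}k_L(x)=0 .
\]
\end{lemma}

\begin{proof}
Let $t=y+L\ge0$. The second bound in \eqref{eq:apriori} gives $\E Y_L(y)\le C(1+t)e^{-t}$. Splitting according to whether $W\le e^{t/2}$, we get
\[
 k_L(y)\le C(1+t)e^{-t/2}+\E(W\ind{W>e^{t/2}})=:\omega(t),
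\]
and $\omega(t)=o(t^{-2})$ by (i). By Lemma~\ref{lem:green}(a), the supremum in the statement is at most $CL\sum_{j\ge\delta L-1}\sup_{[j,j+1]}\omega$, which tends to $0$.
\end{proof}

\begin{proposition}\label{prop:first}
Assume (i). Then $G_L(x)=\theta(L+x\wedge0)+o(L)$ as $L\to\infty$, uniformly in $|x|\le L$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:upper} and Lemma~\ref{lem:green}(c), as $\int\phi_0=1$. For the lower bound, \eqref{eq:apriori} gives $Y_L(x)\le CLe^{-x-L}W$, so that $K_L\le CLk_L$ by \eqref{eq:elem}. Now \eqref{eq:lower} with $A=(1-\delta)L$, Lemma~\ref{lem:kill} and Lemma~\ref{lem:green}(c) give $G_L(x)\ge\theta((1-\delta)L+x\wedge0)-o(L)$. Finally let $\delta\downarrow0$.
\end{proof}

We turn to $H_L$. The first step is a Harnack inequality in the space variable.

\begin{lemma}\label{lem:harnack}
Assume (i), and let $\eta\in(0,1/10)$. For all large $L$,
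\[
 H_L(x)\ge(1-6\eta)H_L(y)\qquad\text{whenever }|x|,|y|\le\eta L .
\]
\end{lemma}

\begin{proof}
Consider, for each $i$, the event that the subtree of the $i$th child has at least two marks while the subtrees of the other children have none. These events are disjoint, so
\begin{equation}\label{eq:super}
 h_L(z)\ge\E\sum_ih_L(z+\Delta_i)\prod_{j\ne i}\big(1-g_L(z+\Delta_j)\big).
\end{equation}
Let $J:=[y-\eta,y]$ and $m:=e^{-\eta}H_L(y)$. As $h_L$ is non-increasing, $H_L\ge m$ on $J$. Put $\bar H:=\min(H_L,m)$. The product in \eqref{eq:super} is at least $1-\min(1,Y_L(z))$, so $H_L\ge Q\bar H-mk_L$. The right-hand side is at most $m$, hence $\bar H\ge Q\bar H-mk_L$. Let $T_J$ be the hitting time of $J$ by $S$. Optional stopping at $T_J\wedge\tau_{L/2}$ gives
\[
 H_L(x)\ge m\big(\P_x(T_J<\tau_{L/2})-\cG_{L/2}k_L(x)\big),
\]
and $\cG_{L/2}k_L(x)\to0$ uniformly by Lemma~\ref{lem:kill}.

By translation and Lemma~\ref{lem:green}(c), $\cG_{L/2}\one_J(z)=\theta\eta(L/2+z\wedge y)_++o(L)$, uniformly in $z\in\R$ and $|y|\le\eta L$. The Markov property at $T_J$ then yields
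\[
 \P_x(T_J<\tau_{L/2})\ge\frac{\cG_{L/2}\one_J(x)}{\sup_z\cG_{L/2}\one_J(z)}\ge\frac{1/2-\eta}{1/2+\eta}-o(1)\ge1-4\eta-o(1).
\]
Since $e^{-\eta}(1-4\eta)\ge1-5\eta$, the lemma follows.
\end{proof}

To compare different values of $L$ we need more general markings. For a bounded measurable $f\ge0$, give each particle $u$ a Poisson number of marks with mean $f(V(u))$. Call a particle a \emph{fork} if at least two of its children have a mark in their subtree, the child itself included. Let $g[f](x)$ be the $\P_x$-probability that there is a mark, and $\chi[f](x)$ the $\P_x$-probability that there is a fork. The key observation is that a two-sided comparison of $g$ implies a comparison of $\chi$.

\begin{lemma}\label{lem:compare}
Let $f$ and $f'$ vanish outside an interval $I$, and let $\kappa\ge1$. If $g[f']\le g[f]\le\kappa g[f']$ on $I$, then $\chi[f]\le\kappa^2\chi[f']$ on $\R$.
\end{lemma}

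\begin{proof}
Consider two countable families of independent trials, with success probabilities $p_i$ and $p_i'$ such that $p_i\le\kappa p_i'$. For $l\in\{1,2\}$,
\begin{equation}\label{eq:thin}
 \P(\text{at least $l$ successes for }p)\le\kappa^l\,\P(\text{at least $l$ successes for }p').
\end{equation}
Indeed, keep each success of the first family independently with probability $1/\kappa$. The resulting family is dominated by the second, and the first $l$ successes are all kept with probability $\kappa^{-l}$.

Let $\mathcal L$ be the set of particles that are the first of their line in $I$. Every mark lies in the subtree of a particle of $\mathcal L$, so
\[
 1-g[f](x)=\E_x\prod_{u\in\mathcal L}\big(1-g[f](V(u))\big),
\]
and similarly for $f'$. By monotonicity and \eqref{eq:thin} with $l=1$, the inequalities $g[f']\le g[f]\le\kappa g[f']$ hold on all of $\R$.

Let $b[f](x)$ be the $\P_x$-probability that the root is a fork. By \eqref{eq:thin} with $l=2$, we have $b[f]\le\kappa^2b[f']$. Let $\chi_n[f](x)$ be the probability that there is a fork of generation less than $n$. If the root is not a fork, at most one child has a mark in its subtree. Hence $\chi_0[f]=0$ and
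\[
 \chi_{n+1}[f](x)=b[f](x)+\E\sum_i\chi_n[f](x+\Delta_i)\prod_{j\ne i}\big(1-g[f](x+\Delta_j)\big).
\]
As $g[f]\ge g[f']$, induction gives $\chi_n[f]\le\kappa^2\chi_n[f']$. Let $n\to\infty$.
\end{proof}

The next lemma, whose proof is deferred to the end of the section, relates these quantities to $G_L$ and $H_L$.

\begin{lemma}\label{lem:trunc}
Let $f_L:=e^{-L}\one_{[-L/4,0]}$. As $L\to\infty$, uniformly in $x\in\R$,
\[
 e^{x+L}g[f_L](x)=G_L(x)+o(1)\qquad\text{and}\qquad e^{x+L}\chi[f_L](x)=H_L(x)+o(1).
\]
\end{lemma}

We can now show that $H_L(x)$ oscillates slowly in $L$.

\begin{proposition}\label{prop:slow}
Assume (i). Fix $x\in\R$ and $\epsilon\in(0,1/10)$, and let $\eta=\epsilon/10$. As $L\to\infty$, uniformly in $|L'-L|\le\eta L$,
\[
 H_L(x)\le e^{5\epsilon}H_{L'}(x)+o(1).
\]
\end{proposition}

\begin{proof}
Let $a:=L'-L-\epsilon$, $f:=f_L$ and $f':=f_{L'}(\cdot-a)$. For large $L$, both functions vanish outside $I:=[-L/3,L/3]$. We have $g[f'](y)=g[f_{L'}](y-a)$ and $L'-a=L+\epsilon$. Proposition~\ref{prop:first} and Lemma~\ref{lem:trunc} thus give, uniformly in $y\in I$ and in $L'$,
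\[
 e^{y+L}g[f](y)=\theta(L+y\wedge0)+o(L),\qquad e^{y+L+\epsilon}g[f'](y)=\theta(L+y\wedge a)+o(L).
\]
Here $|y\wedge0-y\wedge a|\le\eta L+\epsilon$ and $L+y\wedge a\ge2L/3$. For large $L$, the ratio of the two right-hand sides therefore lies in $[e^{-\epsilon},e^\epsilon]$, so that $g[f']\le g[f]\le e^{2\epsilon}g[f']$ on $I$. By Lemma~\ref{lem:compare},
\[
 \chi[f](x)\le e^{4\epsilon}\chi[f'](x)\le e^{4\epsilon}h_{L'}(x-a)=e^{3\epsilon}e^{-x-L}H_{L'}(x-a).
\]
By Lemma~\ref{lem:trunc}, this gives $H_L(x)\le e^{3\epsilon}H_{L'}(x-a)+o(1)$. For large $L$ we have $|x|,|x-a|\le2\eta L'$. Lemma~\ref{lem:harnack} then gives $H_{L'}(x-a)\le(1-12\eta)^{-1}H_{L'}(x)\le e^{2\epsilon}H_{L'}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:brw}]
\textbf{(i) implies (ii).} Fix $x$, and let $\epsilon,\eta$ be as in Proposition~\ref{prop:slow}. By \eqref{eq:deriv} and Proposition~\ref{prop:first},
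\[
 \frac1{\eta L}\int_L^{(1+\eta)L}H_{L'}(x)\,\dd L'\longrightarrow\theta .
\]
For $L'$ in this range, Proposition~\ref{prop:slow} applies to both $(L,L')$ and $(L',L)$. Hence
\[
 e^{-5\epsilon}\theta\le\liminf_{L\to\infty}H_L(x)\le\limsup_{L\to\infty}H_L(x)\le e^{5\epsilon}\theta .
\]
Thus $H_L(x)\to\theta$, and Lemma~\ref{lem:taub}(b) gives (ii).

\textbf{(ii) implies (iii).} Use $\E_x(M\ind{M\le n})=\sum_{k=0}^{n-1}\P_x(M>k)-n\P_x(M>n)$.

\textbf{(iii) implies (i).} Suppose (iii) holds at $x_0$. Then $G_L(x_0)\sim\theta L$ by Lemma~\ref{lem:taub}(a). By \eqref{eq:upper} and Lemma~\ref{lem:green}(c), this forces $\cG_LK_L(x_0)=o(L)$. Let
\[
 \Sigma_L:=\sum_{j\in\Z,\ j\ge-3L/4-1}\ \sup_{[j,j+1]}K_L ,
\]
and let $r$ be as in Lemma~\ref{lem:green}(b). Since $e^{-x}K_L(x)$ is non-increasing, we have $\sup_{[j,j+1]}K_L\le e^{r+1}\inf_{[j-r,j)}K_L$. For large $L$ and every $j$ in the sum, $\cG_L\one_{[j-r,j)}(x_0)\ge L/(5r)$. Each point lies in at most $r$ of the intervals $[j-r,j)$, so
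\[
 \Sigma_L\le C\,\cG_LK_L(x_0)/L\longrightarrow0 .
\]
By Lemma~\ref{lem:green}(a), $\cG_{3L/4}K_L(x)\le CL\Sigma_L=o(L)$ for $x\le2L$. Then \eqref{eq:lower} with $A=3L/4$ and Lemma~\ref{lem:green}(c) show that, for large $L$,
\[
 G_L\ge\theta L/5\qquad\text{on }[-L/2,2L].
\]

Let $W_L:=\sum_ie^{-\Delta_i}\ind{|\Delta_i|\le L/2}$. For $x\in[0,L]$ we get $Y_L(x)\ge\frac{\theta L}5e^{-x-L}W_L$. For large $L$, this is at least $2$ on the event $\{W_L>e^{2L}\}$. By the lower bound in \eqref{eq:elem},
\[
 K_L(x)\ge\frac{\theta L}{10}\,\E(W_L\ind{W_L>e^{2L}}),\qquad x\in[0,L].
\]
As $\Sigma_L\to0$, we deduce that $L^2\,\E(W_L\ind{W_L>e^{2L}})\to0$. Also $\E(W-W_L)=\P(|\xi|>L/2)=o(L^{-2})$, because $\sigma^2<\infty$. Finally,
\[
 W\ind{W>2e^{2L}}\le2W_L\ind{W_L>e^{2L}}+2(W-W_L),
\]
and (i) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Condition \eqref{eq:AC} implies (i). Under \eqref{eq:boundary} and \eqref{eq:AC}, two facts are known. First, $D_\infty\ge0$ has the law of $\sum_ie^{-\Delta_i}D_\infty^{(i)}$, where the $D_\infty^{(i)}$ are i.i.d.\ copies of $D_\infty$ independent of $(\Delta_i)$ \cite{BK04,BIM21}. Second, $\E(D_\infty\ind{D_\infty\le t})\sim\log t$ \cite[Theorem~2.1]{BIM21}.

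Redefine $g_L(x)$ and $h_L(x)$ as the probabilities that a Poisson variable with random mean $e^{-x-L}D_\infty$ is at least $1$ and at least $2$. Define $G_L$ and $H_L$ from them as before. They depend only on $x+L$ and satisfy \eqref{eq:deriv}. Lemma~\ref{lem:taub}(a) gives $G_L(0)\sim L$, and hence the second bound in \eqref{eq:apriori}. The distributional identity gives \eqref{eq:super}, and $h_L$ is non-increasing. These are the only properties used in Lemmas~\ref{lem:kill} and~\ref{lem:harnack}. So for large $L$,
\[
 H_{L+x}(0)\ge(1-6\eta)H_{L+y}(0),\qquad|x|,|y|\le\eta L .
\]
The average of $H_{L'}(0)$ over $L'\in[L,(1+\eta)L]$ tends to $1$ by \eqref{eq:deriv}. Letting $\eta\downarrow0$ gives $H_L(0)\to1$, and Lemma~\ref{lem:taub}(b) applies.
\end{proof}

It remains to prove the truncation lemma.

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
The marking with intensity $f_L$ is obtained from the original one by erasing the marks below $-L/4$. Let $E$ be the event that the original marking has a mark below $-L/4$, or has two marks on one line of descent, possibly on the same particle. Outside $E$ the two markings coincide, and there are at least two marks if and only if there is a fork. It thus suffices to show that $e^{x+L}\P_x(E)\to0$ uniformly in $x$.

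By \eqref{eq:min}, some particle lies in $(-\infty,-2L]$ with probability at most $e^{-x-2L}$. On the complement, we bound the probability of $E$ by the mean number of offending marks and pairs of marks. The many-to-one lemma gives
\[
 e^x\P_x(E)\le e^{-2L}+\lambda\,\cG_{2L}\big(\phi_0\one_{(-\infty,-L/4]}\big)(x)+\lambda^2\,\cG_{2L}\big(\one_{(-\infty,0]}\,\cG_{2L}\phi_0\big)(x).
\]
By Lemma~\ref{lem:green}(a) and \eqref{eq:greenbounds}, $e^{x+L}\P_x(E)\le e^{-L}+CLe^{-L/4}+CL^3e^{-L}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bbm}}\label{sec:bbm}

We apply singularity analysis to $\varphi(s):=\E(s^N)$, as Maillard \cite{Mai13} did for the number of absorbed particles. The singularity at $s=1$ is found by matching two solutions of the F-KPP equation at the origin. On the right, the solution is one of the half-line waves studied in \cite{BBHM17}. On the left, it is a multiple of a translate of $w$.

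For $s\in(0,1)$, let $u_s(x):=\E_x(s^N)$, a non-decreasing function of $x$. The variable $\sqrt2B_T+2T$ has density $k(y)=2^{-3/2}e^{y-\sqrt2|y|}$, which is the kernel of $(1-2\partial-\partial^2)^{-1}$. Conditioning on the first branching event gives
\[
 u_s(x)=\int_\R k(y-x)\,s^{\ind{y\le0}}u_s(y)^2\,\dd y .
\]
So $u_s$ is $C^1$ with bounded derivative, and $u_s''+2u_s'=u_s-s^{\ind{x\le0}}u_s^2$ for $x\ne0$. As $s\uparrow1$, we have $u_s(0)\to1$, and $u_s'(0)\to0$ by dominated convergence.

On $(-\infty,0]$, the function $su_s$ solves the differential equation in \eqref{eq:wave}. It is monotone with values in $(0,s]$, so its orbit tends to the equilibrium $(0,0)$ at $-\infty$. This equilibrium is a saddle, and the positive branch of its unstable manifold is the orbit of $w$. Hence, for some $y_s\in\R$,
\begin{equation}\label{eq:left}
 su_s(x)=w(x+y_s),\qquad x\le0,
\end{equation}
and $y_s\to\infty$ as $s\uparrow1$. On $[0,\infty)$, the function $u_s$ itself solves that differential equation, and \eqref{eq:min} gives
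\begin{equation}\label{eq:right}
 0\le1-u_s(x)\le e^{-x}.
\end{equation}

\begin{proposition}\label{prop:local}
The limit $c_0$ exists and $c_0<1$. There is a function $\Phi$, holomorphic near $(0,0)\in\mathbb C^2$, such that for all $s<1$ close to $1$,
\[
 1-\varphi(s)=\Phi(\epsilon,\zeta),\qquad\text{where }\epsilon=1-s\text{ and }\zeta=\epsilon\Big(\log\frac1\epsilon+c_0-1\Big).
\]
Moreover $\Phi(\epsilon,\zeta)=\zeta+5\zeta^2+12\epsilon\zeta+11\epsilon^2+O_3$, where $O_j$ denotes a power series with no term of total degree less than $j$.
\end{proposition}

\begin{proof}
For a solution $v$ of $v''+2v'=v(1-v)$, set $q=1-v$ and $r=1-v-v'$. Then
\[
 q'=-q+r,\qquad r'=-r+q^2 .
\]
The origin is a stable node with eigenvalues $(-1,-1)$. These lie in the Poincar\'e domain and are non-resonant. By Poincar\'e's linearization theorem \cite[Theorem~5.5]{IY08}, there are unique holomorphic coordinates $(\alpha,\beta)$ near the origin, tangent to $(q,r)$, in which the system reads
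\[
 \alpha'=-\alpha+\beta,\qquad\beta'=-\beta .
\]
By uniqueness their Taylor coefficients are real. Matching the quadratic terms gives
\begin{equation}\label{eq:chart}
 \alpha=q-q^2-4qr-6r^2+O_3,\qquad\beta=r+q^2+2qr+2r^2+O_3 .
\end{equation}
Along an orbit that tends to the origin we therefore have, for large $x$ and some constants $\alpha_*,\beta_*$,
\[
 \beta=\beta_*e^{-x},\qquad\alpha=(\alpha_*+\beta_*x)e^{-x},\qquad q=(\alpha_*+\beta_*x+o(1))e^{-x}.
\]

For the orbit of $w$, our normalization means $\beta_*=1$. So $c_0=\alpha_*$ exists, and near the origin this orbit satisfies
\begin{equation}\label{eq:curve}
 \alpha=\beta\,(c_0-\log\beta).
\end{equation}
The function $y\mapsto e^y(1-w(y))-y$ has second derivative $e^y(1-w(y))^2>0$ and tends to $c_0$. It is therefore decreasing, and $c_0\le1-w(0)<1$.

For $s$ close to $1$, the orbit of $(u_s(x),x\ge0)$ starts near the origin, so it stays in the domain of the coordinates. By \eqref{eq:right}, it has $\beta_*=0$. By \eqref{eq:chart}, the curve $\{\beta=0\}$ is the graph $r=\rho(q)$ of a holomorphic function $\rho(q)=-q^2+O_3$. Writing $p:=1-\varphi(s)$, we thus have $1-u_s(0)-u_s'(0)=\rho(p)$. Since $u_s$ is $C^1$, \eqref{eq:left} shows that the point
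\[
 q=\epsilon+(1-\epsilon)p,\qquad r=\epsilon+(1-\epsilon)\rho(p)
\]
lies on the orbit of $w$, at time $y_s$.

Let $\mathcal A(\epsilon,p)$ and $\mathcal B(\epsilon,p)$ be the coordinates $\alpha$ and $\beta$ of this point, viewed as holomorphic functions of two independent variables. By the definition of $\rho$ we have $\mathcal B(0,p)=0$, so $\mathcal B=\epsilon b$ with $b$ holomorphic. From \eqref{eq:chart},
\[
 \mathcal A=\epsilon+p-p^2-7\epsilon p-11\epsilon^2+O_3,\qquad b=1+4p+5\epsilon+O_2 .
\]
Equation \eqref{eq:curve} now reads
\[
 \mathcal A(\epsilon,p)=b(\epsilon,p)\big(\zeta+\epsilon-\epsilon\log b(\epsilon,p)\big).
\]
Both sides are holomorphic in $(\epsilon,\zeta,p)$ near the origin, where their difference vanishes and has $p$-derivative $1$. The implicit function theorem gives $p=\Phi(\epsilon,\zeta)$. As $b(1-\log b)=1+O_2$, the equation can be written
\[
 p-p^2-7\epsilon p-11\epsilon^2=\zeta(1+4p+5\epsilon)+O_3,
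\]
which yields the stated expansion of $\Phi$.
\end{proof}

Next we rule out other singularities on the unit circle. We use the decomposition of \cite[Lemma~3.1]{CM22} in infinitesimal form, following Neveu's description \cite{Nev88} of first-passage counts as a continuous-time Galton--Watson process.

\begin{lemma}\label{lem:circle}
The function $\varphi$ extends holomorphically to a neighbourhood of every $s_0\ne1$ with $|s_0|=1$.
\end{lemma}

\begin{proof}
Start the process from $0$. For $x\ne0$, let $Z_x$ be the number of particles that are the first of their line to reach $x$. For $x<0$, it has mean at most $e^x$. For $x>0$, it is a.s.\ finite and positive, and exactly $Z_x-1$ branching events occur before level $x$ is reached \cite{Kes78,Nev88}. The branching property gives, for $x>0$,
\begin{equation}\label{eq:lines}
 su_s(-x)=\E\big((s\varphi(s))^{Z_x}\big),\qquad u_s(x)=\E\big(\varphi(s)^{Z_{-x}}\big).
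\end{equation}
The initial particle reaches $x$ before branching with probability at least $e^{-3|x|}$, so $\P(Z_x\ne1)\le3|x|$. We can thus choose $x_n\downarrow0$ along which the limits
\[
 a^\pm:=\lim_n\frac{\P(Z_{\pm x_n}\ne1)}{x_n},\qquad a_j^\pm:=\lim_n\frac{\P(Z_{\pm x_n}=j)}{x_n}\quad(j\ne1)
\]
all exist. They satisfy $\sum_ja_j^\pm\le a^\pm<\infty$ and $a_0^+=0$. Differentiating \eqref{eq:lines} at $x=0$ along this sequence, we get for $s\in(0,1)$, with $\varphi=\varphi(s)$,
\[
 -su_s'(0)=\sum_{j\ge2}a_j^+(s\varphi)^j-a^+s\varphi,\qquad u_s'(0)=\sum_{j\ne1}a_j^-\varphi^j-a^-\varphi .
\]
Some $a_j^+$ is positive. Otherwise $u_s'(0)=a^+\varphi(s)$, and letting $s\uparrow1$ gives $a^+=0$, which contradicts $su_s'(0)=w'(y_s)>0$. Eliminating $u_s'(0)$ and writing $a:=a^++a^-$, we find
\begin{equation}\label{eq:implicit}
 a\varphi(s)=\Theta(s,\varphi(s)),\qquad\text{where }\Theta(s,v):=\sum_{j\ge2}a_j^+s^{j-1}v^j+\sum_{j\ne1}a_j^-v^j .
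\end{equation}
The function $\Theta$ is holomorphic on $\{|v|<1,\ |sv|<1\}$. By analytic continuation and continuity, \eqref{eq:implicit} holds for all $|s|\le1$. Differentiating it at $s_1\in(0,1)$, where $\partial_s\Theta>0$ and $\varphi'>0$, shows that $\partial_v\Theta(s_1,\varphi(s_1))<a$.

We have $\P_y(N=0)\ge1-e^{-y}>0$ for $y>0$. Since $k>0$, conditioning on the first branching event shows that $\P_y(N=0)>0$ for all $y$, and then that $\P(N=1)>0$. Hence $|\varphi(s_0)|<1$, and we can choose $s_1\in(0,1)$ with $s_1\varphi(s_1)\ge|\varphi(s_0)|$. As $\Theta$ has non-negative coefficients,
\[
 |\partial_v\Theta(s_0,\varphi(s_0))|\le\partial_v\Theta(s_1,\varphi(s_1))<a .
\]
By the implicit function theorem, the equation $av=\Theta(s,v)$ has a unique holomorphic solution $v(s)$ near $(s_0,\varphi(s_0))$. It agrees with $\varphi$ near $s_0$ in the closed disc, where $\varphi$ is continuous.
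\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bbm}]
Write $\epsilon=1-s$ and $\ell=\log(1/\epsilon)$. By Proposition~\ref{prop:local} and Lemma~\ref{lem:circle}, $\varphi$ extends holomorphically to $\{|s|<1+\delta\}\setminus[1,\infty)$ for some $\delta>0$. As $s\to1$ in this domain, for every $m\ge1$,
\[
 1-\varphi(s)=\sum_{i=1}^m\epsilon^iR_i(\ell)+O(|\epsilon\ell|^{m+1}),
\]
where $R_i$ is a polynomial of degree at most $i$. Up to additive constants, which do not affect the coefficient of $s^n$ for $n\ge3$, we have $R_1(\ell)=\ell$ and $R_2(\ell)=5\ell^2+(10c_0+2)\ell$.

By the transfer theorem of Flajolet and Odlyzko \cite{FO90}, the remainder contributes $O(n^{-m-2}(\log n)^{m+1})$ to the coefficient of $s^n$. For $i,j\ge1$, the coefficient $[s^n]\epsilon^i\ell^j$ is the $j$th derivative of $z\mapsto\Gamma(n+z)/(\Gamma(z)\,n!)$ at $z=-i$, a zero of $1/\Gamma$. It therefore has an asymptotic expansion in the powers $n^{-i-1},n^{-i-2},\dots$, whose coefficients are polynomials in $\log n$ of degree at most $j-1$. Since $m$ is arbitrary, this proves the expansion of $\P(N=n)$, with $\deg P_k\le k$.

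In particular, for $n\ge3$,
\[
 [s^n]\epsilon\ell=-\frac1{n(n-1)},\qquad[s^n]\epsilon^2\ell=\frac2{n(n-1)(n-2)},
\]
and $[s^n]\epsilon^2\ell^2=(4\log n+4\gamma-6)n^{-3}+O(n^{-4}\log n)$. Hence $P_0=1$ and
\[
 P_1(t)=1-5(4t+4\gamma-6)-2(10c_0+2)=-20t-20c-13 .
\]

Finally, let $d_n:=n\P(N=n)-1/n$, which is $O(n^{-2}\log n)$. By Proposition~\ref{prop:local}, $\varphi'(s)=\ell+c_0-2+O(\epsilon\ell^2)$ as $s\uparrow1$. Therefore
\[
 \sum_{n\ge1}d_n=\lim_{s\uparrow1}\big(s\varphi'(s)-\ell\big)=c_0-2,
\]
and we conclude that
\[
 \E(N\ind{N\le n})=\sum_{j=1}^n\frac1j+c_0-2-\sum_{j>n}d_j=\log n+c+O\Big(\frac{\log n}n\Big).\qedhere
\]
\end{proof}

\end{document}
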